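\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A short proof of a spectral inequality for Hermite functions]{A short proof of the spectral inequality for finite combinations of Hermite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Pravda-Starov proved a quantitative uncertainty principle for finite combinations of Hermite functions observed on sets that are thick with respect to a sublinearly growing density. We give a short real-variable proof of their theorem, with the same dependence on the energy level and on the thickness parameter. The proof takes place in a single ball, centered at a point where the function is not too small, and consists of one derivative bound and the Lagrange interpolation formula. It uses no covering, no selection of good balls and no complex analysis, and it requires no regularity of the density.
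\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle says that a function with little high-frequency content cannot be too small on a set which is well spread in space. One way to measure how well a set is spread is the following:

\begin{definition}[Thick sets]\label{thick}
Let $0<\gamma\leq 1$ and $\rho:\rr^n\to(0,+\infty)$. A measurable set $\omega\subset\rr^n$ is called \emph{$\gamma$-thick with respect to the density $\rho$} when
$$\forall x\in\rr^n,\quad |\omega\cap B(x,\rho(x))|\geq\gamma|B(x,\rho(x))|.$$
Here $B(x,r)$ is the open Euclidean ball of center $x$ and radius $r$, and $|\cdot|$ is the Lebesgue measure.
\end{definition}

For constant densities, these are the sets of the Logvinenko-Sereda theorem~\cite{LS}, whose sharp quantitative form is due to Kovrijkine~\cite{Kov}:

\begin{theorem}[Kovrijkine]\label{kov}
There is a constant $C_n>1$ such that, if $\omega$ is $\gamma$-thick with respect to a constant density $L>0$, and if the Fourier transform of $f\in L^2(\rr^n)$ is supported in $[-b,b]^n$, then
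$$\|f\|_{L^2(\rr^n)}\leq\Big(\frac{C_n}{\gamma}\Big)^{C_n(1+Lb)}\|f\|_{L^2(\omega)}.$$
\end{theorem}

For the harmonic oscillator $\mathcal H=-\Delta+|x|^2$, the role of band-limited functions is played by the spaces
$$\E_N=\mathrm{Span}_{\cc}\{\Phi_\alpha:\ \alpha\in\nn^n,\ |\alpha|\leq N\},$$
where the $\Phi_\alpha$ are the Hermite functions (Section~\ref{hermite}). Beauchard, Jaming and Pravda-Starov~\cite{BJP} obtained the analogue of Theorem~\ref{kov} on $\E_N$, with $\sqrt N$ in place of $b$. Martin and Pravda-Starov~\cite{MP} (Theorem~2.1) then treated densities growing like $|x|^{1-\eps}$, for which the exponent becomes $N^{1-\frac\eps2}$. As this exponent is sublinear in $N$, the Lebeau-Robbiano method turns their inequality into null-controllability results for several classes of parabolic equations. The purpose of this note is to give a simple proof of that inequality.

The proof in~\cite{MP} adapts Kovrijkine's scheme. The space is covered by balls associated with a slowly varying metric. Weighted Bernstein estimates of all orders are used to discard the bad balls. On each good ball, the function is extended to a complex disc and Kovrijkine's local lemma for holomorphic functions is applied. The simplest later proof known to us is due to Dicke, Seelmann and Veseli\'c~\cite{DSV}, who build on the abstract framework of Egidi and Seelmann~\cite{ES}. They use the concentration of the elements of $\E_N$ in a ball of radius comparable to $\sqrt N$ to avoid the weights and to weaken the hypotheses. The covering, the good and bad sets, the estimates of all orders and the holomorphic lemma remain. The extensions to Gelfand-Shilov spaces in~\cite{Martin,DS} also follow Kovrijkine's strategy. For Theorem~\ref{kov} itself, Marbach~\cite{Marbach} has recently given a short proof, which applies Taylor approximation and a Remez inequality cell by cell.

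Two observations allow us to do without this scheme. The first is that the expected constant is at least exponential in $\sqrt N$, so that powers of $N$ cost nothing. Half of the mass of $f\in\E_N$ lies in a ball whose volume is a power of $N$. Up to such a power, the norm of $f$ is therefore controlled by the value of $f$ at one point $x_0$, and the thickness condition is needed only at $x_0$. This has no counterpart for band-limited functions, which can be spread over arbitrarily large regions. The second is that, if $f$ is interpolated at $d$ nodes taken in its own sublevel set, the remainder involves only a derivative of order $d$ and does not depend on the size of that set. One value of $d$, independent of $\gamma$, then gives the required dependence on $\gamma$.

The individual tools are not new. The concentration in a ball of radius comparable to $\sqrt N$ is used in~\cite{BJP,DSV}, where it is derived from Gaussian decay; Chebyshev's inequality is enough here. Interpolation at well-spaced nodes is taken from Nazarov, Sodin and Volberg~\cite{NSV} (formula~(4.1)), who refer to Nadirashvili for the polynomial case. The reduction to line segments goes back to Brudnyi and Ganzburg~\cite{BG} and is also part of Kovrijkine's proof. Jaye and Mitkovski~\cite{JM} (Lemma~4.7 and its application) use the interpolation argument along rays issued from a point where a bounded band-limited function is large, and this is the closest precedent for our last step. Passing through uniform norms by Sobolev embedding is customary for spectral inequalities on compact manifolds, see e.g.~\cite{BM}. Our contribution is to show that the theorem of~\cite{MP} reduces to one such local estimate.

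\section{Statements of the main results}

\subsection{The spectral inequality}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{main}
There is a constant $\kappa_n>1$, depending only on the dimension, with the following property. Let $0<\eps\leq1$, $m>0$, $R>0$, and let $\rho$ be any function such that
$$\forall x\in\rr^n,\quad m\leq\rho(x)\leq R\langle x\rangle^{1-\eps}.$$
If $\omega$ is $\gamma$-thick with respect to $\rho$, then
$$\forall N\geq1,\ \forall f\in\E_N,\quad \|f\|_{L^2(\rr^n)}\leq m^{-\frac n2}\Big(\frac{\kappa_n}{\gamma}\Big)^{\kappa_n(1+R)^2N^{1-\frac\eps2}}\|f\|_{L^2(\omega)}.$$
\end{theorem}

This contains Theorem~2.1 of~\cite{MP}. In the notation used there, one can take $\kappa_n(m,R,\gamma,\eps)=m^{-n/2}$, $\tilde\kappa_n=\kappa_n$ and $\tilde C_n(\eps,R)=\kappa_n(1+R)^2$. The Lipschitz assumption on $\rho$ made in~\cite{MP} is not needed.

\subsection{An estimate on a single ball}
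Theorem~\ref{main} follows at once from a statement in which no density appears:

\begin{proposition}\label{oneball}
There is a constant $C>1$, depending only on the dimension, such that for every $N\geq1$ and $f\in\E_N$ one can find a point $x_0$, with $\langle x_0\rangle\leq C\sqrt N$, for which the following holds. If $r>0$, $0<\gamma\leq1$ and $\omega$ is a measurable set with $|\omega\cap B(x_0,r)|\geq\gamma|B(x_0,r)|$, then
$$\|f\|_{L^2(\rr^n)}\leq r^{-\frac n2}\Big(\frac C\gamma\Big)^{C(1+r)(r+\sqrt N)}\|f\|_{L^2(\omega)}.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{oneball} with $r=\rho(x_0)$. Since $m\leq r\leq CRN^{\frac{1-\eps}2}$, we have $r^{-n/2}\leq m^{-n/2}$ and $(1+r)(r+\sqrt N)\leq C^2(1+R)^2N^{1-\frac\eps2}$. The theorem holds with $\kappa_n=C^3$.
\end{proof}

Proposition~\ref{oneball} also yields the extension found in~\cite{DSV} (Theorem~2.7), in which $\rho$ need not be bounded below and the proportion of $\omega$ may decay at infinity. Unlike~\cite{DSV}, we do not track how the constant depends on $n$ and $R$.

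\begin{corollary}[Dicke, Seelmann \& Veseli\'c]\label{decay}
Let $0\leq a<\eps\leq1$, $0<\gamma\leq1$ and $R>0$. Assume that the function $\rho$ and the measurable set $\omega$ satisfy
$$\forall x\in\rr^n,\quad 0<\rho(x)\leq R\langle x\rangle^{1-\eps},\qquad |\omega\cap B(x,\rho(x))|\geq\gamma^{1+|x|^a}|B(x,\rho(x))|.$$
Then, for some $C'>0$ depending only on $n$ and $R$,
$$\forall N\geq1,\ \forall f\in\E_N,\quad \|f\|_{L^2(\rr^n)}\leq\Big(\frac2\gamma\Big)^{C'N^{1-\frac{\eps-a}2}}\|f\|_{L^2(\omega)}.$$
\end{corollary}

\subsection{Outline of the work}
Proposition~\ref{oneball} is proved in Section~\ref{proof}, using two short lemmas whose proofs are given in the appendix (Section~\ref{appendix}). The only results used without proof are the defining properties of the Hermite functions, the Sobolev embedding and the Lagrange interpolation formula. Section~\ref{proofcor} contains the proof of Corollary~\ref{decay} and plays no part in that of Theorem~\ref{main}.

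\section{Proof of Proposition~\ref{oneball}}\label{proof}

Let $N\geq1$ and $f\in\E_N$. By homogeneity, we may assume that $\|f\|_{L^2(\rr^n)}=1$.

\subsection{Step 1. Choice of the center}
Set $\ell=\sqrt{4N+2n}$. The energy estimate~\eqref{energy} gives
$$\int_{|x|\geq\ell}|f(x)|^2dx\leq\frac1{\ell^2}\int_{\rr^n}|x|^2|f(x)|^2dx\leq\frac{2N+n}{\ell^2}=\frac12.$$
The ball $B(0,\ell)$ thus carries at least half of the mass, and there is a point $x_0$ such that
\begin{equation}\label{center}
|x_0|\leq\ell,\qquad |f(x_0)|^2\geq\frac1{2|B(0,\ell)|}.
\end{equation}

\subsection{Step 2. Choice of the order of differentiation}
If $d\geq\sqrt N$ is an integer, then $N+d\leq2d^2\leq4^d$, so that any fixed power of $N$ or $N+d$ is at most exponential in $d$. By~\eqref{center} and Lemma~\ref{bernstein}, there is therefore a constant $A\geq1$, depending only on $n$, such that $\langle x_0\rangle\leq A\sqrt N$ and, for all integers $d\geq\sqrt N$ and all $\sigma\in\sph$,
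\begin{equation}\label{bounds}
|f(x_0)|\geq A^{-d},\qquad \|\partial_\sigma^df\|_{L^\infty(\rr^n)}\leq A^d(N+d)^{\frac d2},
\end{equation}
where $\partial_\sigma=\sigma\cdot\nabla$. Given $r>0$, we fix
$$K=16e^2A^4,\qquad d=\big\lceil K(1+r)(r+\sqrt N)\big\rceil.$$
Then $d\geq\sqrt N$, $d\geq Kr\sqrt N$ and $d\geq Kr^2$, whence
$$\frac{r\sqrt{N+d}}d\leq\frac{r\sqrt N}d+\frac r{\sqrt d}\leq\frac2{\sqrt K}=\frac1{2eA^2}.$$
By~\eqref{bounds} and $d!\geq(d/e)^d$, the functions $g_\sigma(t)=f(x_0+tr\sigma)/f(x_0)$ satisfy
\begin{equation}\label{rays}
g_\sigma(0)=1,\qquad \frac1{d!}\sup_{[0,1]}|g_\sigma^{(d)}|\leq\Big(\frac{eA^2r\sqrt{N+d}}d\Big)^d\leq\frac12.
\end{equation}

\subsection{Step 3. Lower bound on $\omega$}
Let $B=B(x_0,r)$, assume that $|\omega\cap B|\geq\gamma|B|$, and set
$$\theta=\frac\gamma{4en},\qquad F=\big\{x\in B:\ |f(x)|\leq\theta^d|f(x_0)|\big\}.$$
Thanks to~\eqref{rays}, Lemma~\ref{sublevel} applies to every $g_\sigma$. In polar coordinates around $x_0$, we get
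$$|F|\leq r^n\int_{\sph}\big|\{t\in[0,1]:\ |g_\sigma(t)|\leq\theta^d\}\big|\,d\sigma\leq2e\theta\,r^n|\sph|=2e\theta n|B|=\frac\gamma2|B|.$$
The set $(\omega\cap B)\setminus F$ has thus measure at least $\frac\gamma2|B|$, and $|f|\geq(\theta/A)^d$ on it by~\eqref{bounds}. Hence
$$\|f\|_{L^2(\omega)}^2\geq\frac\gamma2|B(0,1)|\,r^n\Big(\frac\gamma{4enA}\Big)^{2d}\geq r^n\Big(\frac\gamma C\Big)^{2(d+1)},$$
with $C=\max(4enA,\,2/|B(0,1)|,\,K+2)$. Since $C\geq A$ and $d+1\leq C(1+r)(r+\sqrt N)$, Proposition~\ref{oneball} is proved. \qed

\section{Proof of Corollary~\ref{decay}}\label{proofcor}

Let $C$ and $x_0$ be given by Proposition~\ref{oneball}, and set $s=N^{\frac{1-\eps}2}\leq\sqrt N$. For $|x-x_0|\leq s$ we have $\langle x\rangle\leq2C\sqrt N$, so that
$$\rho(x)\leq2CRs,\qquad 1+|x|^a\leq3CN^{\frac a2}.$$
By compactness and Vitali's lemma~\cite{Rudin} (Lemma~7.3), finitely many of the balls $B(x,\rho(x))$ with $|x-x_0|\leq s$ can be chosen pairwise disjoint, with total measure at least $3^{-n}|B(x_0,s)|$. All of them lie in $B(x_0,r)$, where $r=(1+2CR)s\geq1$. Summing the assumption on $\omega$ over these balls gives
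$$|\omega\cap B(x_0,r)|\geq\gamma'|B(x_0,r)|,\qquad \gamma'=(3+6CR)^{-n}\gamma^{3CN^{a/2}}.$$
We have $(1+r)(r+\sqrt N)\leq(2+2CR)^2N^{1-\frac\eps2}$, and $C/\gamma'\leq(2/\gamma)^{C''N^{a/2}}$ for some $C''$ depending only on $n$ and $R$. It remains to apply Proposition~\ref{oneball} with $r$ and $\gamma'$. \qed

\section{Appendix}\label{appendix}

\subsection{Hermite functions and a Bernstein type estimate}\label{hermite}
The Hermite functions are
$$\Phi_\alpha(x)=\frac{(-1)^{|\alpha|}}{\sqrt{2^{|\alpha|}\alpha!\,\pi^{n/2}}}\,e^{\frac{|x|^2}2}\partial_x^\alpha\big(e^{-|x|^2}\big),\qquad\alpha\in\nn^n.$$
They are orthonormal in $L^2(\rr^n)$ and satisfy $\mathcal H\Phi_\alpha=(2|\alpha|+n)\Phi_\alpha$. An integration by parts gives the energy estimate
\begin{equation}\label{energy}
\forall f\in\E_N,\quad \int_{\rr^n}\big(|\nabla f|^2+|x|^2|f|^2\big)dx=\langle\mathcal Hf,f\rangle_{L^2(\rr^n)}\leq(2N+n)\|f\|_{L^2(\rr^n)}^2.
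\end{equation}
The space $\E_N$ consists of the functions $P(x)e^{-|x|^2/2}$, with $P$ a polynomial of degree at most $N$. In particular, $\partial_\sigma\E_N\subset\E_{N+1}$ for all $\sigma\in\sph$.

\begin{lemma}\label{bernstein}
There is a constant $c_n>0$ such that for all $N,d\geq1$, $f\in\E_N$ and $\sigma\in\sph$,
$$\|\partial_\sigma^df\|_{L^\infty(\rr^n)}\leq c_n\big(4n(N+d)\big)^{\frac{d+n}2}\|f\|_{L^2(\rr^n)}.$$
\end{lemma}

\begin{proof}
The Sobolev embedding $H^n(\rr^n)\subset L^\infty(\rr^n)$ bounds the left-hand side by
$$c_n\max_{|\beta|\leq n}\|\partial_x^\beta\partial_\sigma^df\|_{L^2(\rr^n)}.$$
There are at most $d+n$ differentiations here, and each one acts on an element of $\E_{N+d+n}$. By~\eqref{energy}, each one multiplies the $L^2$-norm by at most $\sqrt{2(N+d)+3n}\leq\sqrt{4n(N+d)}$.
\end{proof}

\subsection{Sublevel sets in one variable}
The next lemma is a variant of formula~(4.1) in~\cite{NSV}, and is proved in the same way.

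\begin{lemma}\label{sublevel}
Let $d\geq1$ and $g\in C^d([0,1],\cc)$ satisfy $g(0)=1$ and $\sup_{[0,1]}|g^{(d)}|\leq d!/2$. Then
$$\forall\theta>0,\quad\big|\{t\in[0,1]:\ |g(t)|\leq\theta^d\}\big|\leq2e\theta.$$
\end{lemma}

\begin{proof}
Replacing $g$ by its real part preserves the hypotheses and can only enlarge the set, so we take $g$ real. Call the set $E$, assume that $|E|>0$, and put $h=|E|/d$. For $1\leq j\leq d$, let $t_j$ be the smallest $t$ such that $|E\cap[0,t]|=jh$. Then $|t_i-t_j|\geq|i-j|h$, and $t_j\in E$ because $E$ is closed. The Lagrange interpolation formula with remainder, evaluated at $0$, provides $\xi\in[0,1]$ such that
$$1=g(0)=\sum_{j=1}^dg(t_j)\prod_{i\neq j}\frac{t_i}{t_i-t_j}+(-1)^dt_1\cdots t_d\,\frac{g^{(d)}(\xi)}{d!}.$$
As $0\leq t_i\leq1$, the last term is at most $\frac12$ in modulus, and
$$\frac12\leq\sum_{j=1}^d\frac{\theta^d\,h^{1-d}}{(j-1)!\,(d-j)!}=\frac{\theta^d(2/h)^{d-1}}{(d-1)!}=\frac{|E|}2\,\frac{d^d}{d!}\Big(\frac{2\theta}{|E|}\Big)^d\leq\frac12\Big(\frac{2e\theta}{|E|}\Big)^d.$$
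Hence $|E|\leq2e\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJP} K.~Beauchard, P.~Jaming, K.~Pravda-Starov, \emph{Spectral estimates for finite combinations of Hermite functions and null-controllability of hypoelliptic quadratic equations}, Studia Math. 260 (2021), 1--43.

\bibitem{BG} Yu.~Brudnyi, M.~Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{BM} N.~Burq, I.~Moyano, \emph{Propagation of smallness and control for heat equations}, J. Eur. Math. Soc. 25 (2023), arXiv:1912.07402.

\bibitem{DS} A.~Dicke, A.~Seelmann, \emph{Uncertainty principles with error term in Gelfand-Shilov spaces}, Arch. Math. 119 (2022), 413--425.

\bibitem{DSV} A.~Dicke, A.~Seelmann, I.~Veseli\'c, \emph{Uncertainty principle for Hermite functions and null-controllability with sensor sets of decaying density}, J. Fourier Anal. Appl. 29 (2023), arXiv:2201.11703.

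\bibitem{ES} M.~Egidi, A.~Seelmann, \emph{An abstract Logvinenko-Sereda type theorem for spectral subspaces}, J. Math. Anal. Appl. 500 (2021), arXiv:2010.11901.

\bibitem{JM} B.~Jaye, M.~Mitkovski, \emph{A sufficient condition for mobile sampling in terms of surface density}, arXiv:2103.06340.

\bibitem{Kov} O.~Kovrijkine, \emph{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.

\bibitem{LS} V.~N.~Logvinenko, Ju.~F.~Sereda, \emph{Equivalent norms in spaces of entire functions of exponential type}, Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. 20 (1974), 102--111.

\bibitem{Marbach} F.~Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem{Martin} J.~Martin, \emph{Uncertainty principles in Gelfand-Shilov spaces and null-controllability}, arXiv:2112.01788.

\bibitem{MP} J.~Martin, K.~Pravda-Starov, \emph{Spectral inequalities for combinations of Hermite functions and null-controllability for evolution equations enjoying Gelfand-Shilov smoothing effects}, J. Inst. Math. Jussieu 22 (2023), arXiv:2007.08169.

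\bibitem{NSV} F.~Nazarov, M.~Sodin, A.~Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. 95 (2004), 59--79.

\bibitem{Rudin} W.~Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
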